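\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Sp}{\mathbb S^2}
\newcommand{\A}{\mathcal A}\newcommand{\M}{\mathcal M}\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}\newcommand{\BB}{\mathfrak B}\newcommand{\nn}{\mathbf n}
\newcommand{\nm}[1]{\lVert#1\rVert}\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{sett}{Standing Hypotheses}
\numberwithin{equation}{section}

\title[Inertial manifolds for subcritical SQG]{Inertial manifolds for the subcritical surface quasi-geostrophic equation on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

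\begin{abstract}
We prove that the surface quasi-geostrophic (SQG) equation on the two-sphere, with dissipation of order $3/2<\gamma\le2$, has an inertial manifold. The viscosity is arbitrary, and the force is any steady function which is analytic or belongs to a suitable Gevrey class. The long-time dynamics is therefore that of a finite system of ordinary differential equations (ODEs) with Lipschitz vector field. The exponent $3/2$ is sharp in the following sense. For $\gamma>3/2$, finitely many modes at a single instant determine a complete bounded solution, even under time-dependent forcing. For $1<\gamma\le3/2$, there is a bounded, time-dependent analytic force for which no finite number of modes does so. The same results hold for the hypoviscous Navier--Stokes equations.
\end{abstract}

\maketitle

\section{Introduction}

Rapid rotation and strong stratification reduce the equations of geophysical flow to the quasi-geostrophic system. When the interior potential vorticity vanishes, what remains is a transport equation for the temperature on the bounding surface, the SQG equation \cite{cmt}. We take this surface to be the unit sphere $\Sp$ and study
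\begin{equation}\label{sqg}
\partial_t\theta+\kappa\Lambda^\gamma\theta+u\cdot\nabla\theta=f,\qquad u=\nabla^\perp\Lambda^{-\beta}\theta .
\end{equation}
Here $\Lambda=(-\Delta)^{1/2}$, $\kappa>0$, and $\theta$ and $f$ have mean zero. We work in the subcritical range $1<\gamma\le2$. The SQG equation is the case $\beta=1$. We allow any $\beta\in[1,2]$, since this costs nothing and $\beta=2$ is the vorticity form of the hypoviscous Navier--Stokes equations (NSE).

On the flat torus, subcritical SQG is globally well-posed \cite{cw}, has a global attractor \cite{ju}, and has finitely many determining modes \cite{cd}. For the critical equation on the sphere, see \cite{acm}. The strongest expected form of finite dimensionality is an \emph{inertial manifold} \cite{fst}: a finite-dimensional, positively invariant Lipschitz manifold which contains the attractor and attracts all solutions exponentially. Jolly, Martinez, Sadigov and Titi \cite{jmst} record its existence as an open problem for dissipative SQG. As a substitute they construct, on the torus, a \emph{determining form}. This is a Lipschitz ODE in an infinite-dimensional space of trajectories, and it recovers a solution from the entire history of its low modes.

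The classical constructions need a gap in the spectrum of the dissipation that dominates the nonlinearity (cf.\ \cite{fst,mik,zelik}). At spherical harmonic degree $K$ the gap has size $K^{\gamma-1}$ and the transport term has size $K$, so these constructions ask for $\gamma>2$. At the borderline $\gamma=2$ the two sizes are comparable. Borderline problems in one dimension have been solved by changes of variables and by nodal arguments \cite{vuk,kz,kuk}. Very recently Ingimarson, Kukavica and Xu \cite{ikx} constructed inertial manifolds for the NSE on $\Sp$, which is the case $\gamma=\beta=2$. They pass to a variable in which the large part of the transport acts skew-symmetrically within each degree. That is the closest earlier work, and we use the same geometric idea. In their case their theorem is stronger than ours, as it allows $L^2$ body forces and gives a $C^1$ graph over the low modes.

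For $\gamma<2$ the transport exceeds the gap by the unbounded factor $K^{2-\gamma}$. Our first result, Theorem \ref{thm:im}, is that \eqref{sqg} nevertheless has an inertial manifold for every $\gamma>3/2$ and every steady force in a suitable Gevrey class. To our knowledge this is the first inertial manifold for the SQG equation with arbitrary viscosity and large forcing, and the first for a fluid equation in this regime. Our second result, Theorem \ref{thm:sharp}, shows that the exponent $3/2$ belongs to the equation and not to the method. For bounded time-dependent Gevrey forces, finitely many instantaneous modes always determine the complete bounded solutions if and only if $\gamma>3/2$.

We remove the transport across one gap by conjugating with $e^G$, where $G$ is self-adjoint and has size $K^{2-\gamma}$. The difficulty is that $e^G$ has a condition number as large as $\exp(CK^{2-\gamma})$, so that no error of polynomial size can be discarded. We sum the full commutator series in a Gevrey algebra of operators on Fock space. The remainder has size $K^{2-\gamma}$, which is smaller than the gap exactly when $\gamma>3/2$. This gives a cone condition near the attractor, and we extend it to the whole space with Kirszbraun's theorem in place of a cutoff. Averaging over periodic geodesics goes back to Weinstein \cite{wein}, and was combined with exponential weights, for stationary analytic problems, by Sj\"ostrand and Hitrik \cite{sj,hs}. The algebra is a weighted version of Sj\"ostrand's \cite{sjalg}. Cone conditions come from \cite{mps}, and the link between monotonicity and Kirszbraun's theorem from \cite{minty}.

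For $\gamma\le3/2$, a fixed zonal flow damps the sectoral harmonic of degree $\ell$ faster than some harmonics of degree $\ell+1$. A control argument turns this into a cascade to arbitrarily high degree. Superexponential decay as an obstruction to inertial manifolds comes from \cite{ekz,kz}. Cascades for passive scalars on tori were built in \cite{rowan}.

We do not settle the problem on the flat torus. We also do not know whether the counterexample can be made with a steady force, or whether the Gevrey hypothesis can be weakened.

Section \ref{sect:im} states the theorems and the key estimate. Section \ref{sect:exist} constructs the manifold from that estimate, which is proved in Section \ref{sect:apriori}. Section \ref{sect:sharp} contains the counterexample, and Appendix \ref{app} the regularity of the attractor.

\section{Preliminaries}

\subsection{Function spaces}
Let $H$ be the real mean-zero functions in $L^2(\Sp)$, with norm $\nm\cdot$ and pairing $\ip\cdot\cdot$. We also write $\nm\cdot$ for the $L^2$ operator norm. Let $H_\ell$ be the spherical harmonics of degree $\ell$ and $\Pi_\ell$ the projection onto $H_\ell$. Put $P_K=\sum_{\ell\le K}\Pi_\ell$. Then $\Lambda=\lambda_\ell:=\sqrt{\ell(\ell+1)}$ on $H_\ell$. We set
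\[
A=\kappa\Lambda^\gamma,\qquad \nu_\ell=\kappa\lambda_\ell^\gamma,\qquad\text{so that}\quad \nu_{\ell+1}-\nu_\ell\sim\ell^{\gamma-1}.
\]
Let $V_\sigma$ be the mean-zero Sobolev space with norm $\nm{\Lambda^\sigma\cdot}$. The phase space is $V=V_{\gamma/2}$. For $0<\alpha\le1$ define the Gevrey ball and norm
\[
\BB_\alpha(\tau,R)=\{\theta\in H:\nm{\Pi_\ell\theta}\le Re^{-\tau\ell^\alpha}\text{ for all }\ell\},\qquad
|\theta|_\tau=\sum_\ell\ell e^{\tau\ell^\alpha}\nm{\Pi_\ell\theta}.
\]
These balls are compact in every $V_\sigma$. The case $\alpha=1$ is real analyticity.

\subsection{The transport term}
Put $\nabla^\perp g=\nabla g\times x$ and $X_gw=\nabla^\perp g\cdot\nabla w$. For real functions,
\[
X_gw=-X_wg,\qquad \ip{X_gv}{w}=-\ip v{X_gw}=\ip g{X_vw}.
\]
The fields $X_{x_i}$ generate rotations, and $X_{x_3}=\partial_\varphi$, where $\varphi$ is the longitude. For $g\in H_n$,
\begin{equation}\label{band}
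\nm g_{L^\infty}+n^{-1}\nm{\nabla g}_{L^\infty}\lesssim n^{1/2}\nm g,\qquad \Pi_{\ell'}X_g\Pi_\ell=0\ \text{ if }|\ell-\ell'|>n .
\end{equation}
We write
\[
B(\theta,w)=X_{\Lambda^{-\beta}\theta}w,\qquad L(\theta)w=B(\theta,w)+B(w,\theta)=X_{\Lambda^{-\beta}\theta}w-X_\theta\Lambda^{-\beta}w .
\]
If $\gamma>3/2$, the product rule $H^{3/4}\cdot H^{3/4}\subset H^{1/2}$ gives
\begin{equation}\label{bil}
\nm{B(\theta,w)}_{V_{-1/2}}\lesssim\nm\theta_V\nm w_V .
\end{equation}
We also have, uniformly in $\tau\ge0$,
\begin{equation}\label{gev}
\sum_ne^{\tau n^\alpha}\nm{\Pi_nB(\theta,w)}\lesssim|\theta|_\tau|w|_\tau .
\end{equation}
Indeed, let $\theta\in H_j$, $w\in H_\ell$ and $k=\min(j,\ell)$. By \eqref{band}, $B(\theta,w)$ has norm at most $Ck^{1/2}\ell\nm\theta\nm w$ and has at most $2k+1$ nonzero components, all of degree at most $j+\ell$. Since $k\ell\le j\ell$, \eqref{gev} follows.

\subsection{Spherical harmonics as binary forms}\label{sect:fock}
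We use Schwinger's description of angular momentum. The Fock space $\mathcal F$ has the orthonormal basis $\mathsf z_1^{n_1}\mathsf z_2^{n_2}/\sqrt{n_1!n_2!}$. On it let $a_i=\partial/\partial\mathsf z_i$, $a_i^*=\mathsf z_i$ and $\mathsf N=a_1^*a_1+a_2^*a_2$. Identify the harmonic $Y_\ell^m$ with the basis vector $n_1=\ell+m$, $n_2=\ell-m$. Then $L^2(\Sp;\C)$ becomes the even subspace $\mathcal F_{\rm ev}$, and $H_\ell\otimes\C$ becomes the binary forms of degree $2\ell$. Rotations act by $SU(2)$ substitutions. For $x_+=x_1+ix_2$, the standard recurrences for $Y_\ell^m$ read
\begin{equation}\label{ladder}
X_{x_+}=ia_1^*a_2,\qquad x_+=a_2^2(\mathsf N^2-1)^{-1/2}-(\mathsf N^2-1)^{-1/2}(a_1^*)^2 .
\end{equation}

\subsection{The global attractor}
A solution is \emph{complete and bounded} if it is defined on $\R$ and bounded in $V$. The next proposition is proved in Appendix \ref{app}.

\begin{prop}\label{prop:att}
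Let $3/2<\gamma\le2$, and let $f\in C(\R;H)$ take values in $\BB_\alpha(\tau_f,R_f)$. Then \eqref{sqg} is globally well-posed in $V$. There are $\tau,R>0$ such that $f$ and all complete bounded solutions take values in $\BB_\alpha(\tau,R)$. If $f$ is steady, the semigroup $S(t)$ has a global attractor $\A\subset\BB_\alpha(\tau,R)$, which attracts bounded subsets of $V$ in the norm of $V$.
\end{prop}

\section{The inertial manifold}\label{sect:im}

For a large integer $K$ we write
\[
P=P_K,\quad Q=I-P,\quad J=Q-P,\quad h=\nu_{K+1}-\nu_K,\quad \mu=\nu_K+h/2,\quad M=K^{2-\gamma}.
\]
The space $PH$ has dimension $K(K+2)$.

\begin{thm}\label{thm:im}
Let $3/2<\gamma\le2$ and $2-\gamma<\alpha\le1$. Let $f\in\BB_\alpha(\tau_f,R_f)$ be time-independent, with $\tau_f,R_f>0$ arbitrary. For every sufficiently large $K$ there is a set $\M\subset V$ with the following properties.
\begin{enumerate}[(i)]
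\item $\A\subset\M$, and $S(t)\M\subset\M$ for all $t\ge0$.
\item There is a bi-Lipschitz map $\pi$ from $\M$ onto a bounded open subset of $PH\cong\R^{K(K+2)}$. It is a smooth function of $P_{2K}\theta$ alone, so $\M$ is a Lipschitz graph over a subset of $P_{2K}H$.
\item There is a globally Lipschitz vector field $\mathcal V$ on $PH$ such that $p=\pi(\theta)$ solves $\dot p=\mathcal V(p)$ for every solution $\theta$ of \eqref{sqg} on $\M$.
\item For every bounded $\mathcal B\subset V$ there are $T,C>0$ such that each $\theta_0\in\mathcal B$ has a $\bar\theta\in\M$ with
\[
\nm{S(t)\theta_0-S(t-T)\bar\theta}_V\le Ce^{-\mu t},\qquad t\ge T .
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:sharp}
Let $1<\gamma\le2$.
\begin{enumerate}[(i)]
\item Let $\gamma>3/2$ and $2-\gamma<\alpha\le1$, and let $f\in C(\R;H)$ take values in some $\BB_\alpha(\tau_f,R_f)$. Then there are $K$ and $C$ such that any two complete bounded solutions satisfy
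\[
\nm{\theta_1(t)-\theta_2(t)}\le C\nm{P_{2K}(\theta_1(t)-\theta_2(t))},\qquad t\in\R .
\]
\item Let $\gamma\le3/2$. Then there is an $f\in C(\R;H)$, with values in some $\BB_1(\tau_f,R_f)$, which admits two complete bounded solutions with these properties. They differ at every time. For each $K$ there is a time at which $P_K\theta_1=P_K\theta_2$. Finally,
\[
\liminf_{t\to\infty}t^{-1}\log\nm{\theta_1(t)-\theta_2(t)}=-\infty .
\]
\end{enumerate}
\end{thm}

Distinct solutions of a uniformly Lipschitz ODE approach each other at most exponentially. Hence in case (ii) the complete bounded solutions admit no uniformly bi-Lipschitz description by such an ODE, autonomous or not.

We now describe the change of variables. Fix
\[
2-\gamma<\alpha_0<\alpha_1<\alpha,\qquad s=1/\alpha_1>1 .
\]
For $j=0,1,2$ choose $0\le\chi_j\le1$ with $|\chi_j^{(k)}|\le C^{k+1}k!^s$, such that $\chi_j(t)=1$ for $|t-1|\le(2j+1)/10$ and $\chi_j(t)=0$ for $|t-1|\ge(2j+2)/10$. We also write $\chi_j$ for the multiplier $\sum_\ell\chi_j(\ell/K)\Pi_\ell$. With $\theta^\flat=P_{K/10}\theta$, define
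\begin{equation}\label{G}
G(\theta)=\frac1h\sum_{\ell\ne\ell'}\frac{\Pi_{\ell'}\,\chi_0X_{\Lambda^{-\beta}\theta^\flat}\chi_0\,\Pi_\ell}{\ell'-\ell},\qquad \Psi(\theta)=e^{G(\theta)}\theta .
\end{equation}
The operator $G(\theta)$ is real and self-adjoint. It acts only within the \emph{window} $0.8K\le\ell\le1.2K$, and it depends linearly on $\theta^\flat$. In particular $\Psi(\theta)^\flat=\theta^\flat$, so $\Psi^{-1}(z)=e^{-G(z)}z$. Thus $\Psi$ is a smooth diffeomorphism of $P_{2K}H$, extended by the identity on the remaining modes.

Put $F(\theta)=A\theta+B(\theta,\theta)-f$. In the variable $z=\Psi(\theta)$, equation \eqref{sqg} becomes
\begin{equation}\label{zeq}
\dot z+Az+\N(z)=0,\qquad Az+\N(z):=D\Psi(\theta)F(\theta).
\end{equation}
By \eqref{bil}, $\N:V\to V_{-1/2}$ is smooth. We equip $V$ with the equivalent Hilbert norm
\[
\nm w_*^2=\ip{(A-\mu)w}{Jw}=\nm{|A-\mu|^{1/2}w}^2 .
\]
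It satisfies, uniformly in $K$,
\begin{equation}\label{star}
\nm w_*^2\ge\tfrac h2\nm w^2,\qquad \nm w_*^2\gtrsim K^{-1}\nm w_V^2 .
\end{equation}

\begin{prop}[Cone condition]\label{prop:cone}
Let $3/2<\gamma\le2$, $2-\gamma<\alpha\le1$ and $\tau,R>0$. Let $\mathcal K$ be the closed convex hull of $\Psi(\BB_\alpha(\tau,R))$ in $V$. There is $K_0$ such that, for $K\ge K_0$ and $f\in\BB_\alpha(\tau,R)$,
\[
|\ip{D\N(z)w}{Jw}|\le\tfrac14\nm w_*^2,\qquad z\in\mathcal K,\ w\in V .
\]
\end{prop}

\section{Proof of existence of the inertial manifold}\label{sect:exist}

In this section and the next we assume the following.

\begin{sett}\leavevmode
\begin{enumerate}[(H1)]
\item $3/2<\gamma\le2$ and $2-\gamma<\alpha\le1$;
\item $f\in\BB_\alpha(\tau,R)$, where in this section $\tau,R$ are given by Proposition \ref{prop:att};
\item $K$ is sufficiently large in terms of $\gamma,\beta,\kappa,\alpha,\tau,R$.
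\end{enumerate}
\end{sett}

In this section we take Proposition \ref{prop:cone} for granted, and constants may depend on $K$. The force is steady except in Section \ref{sect:timedep}.

\subsection{Extension of the nonlinearity}
The set $\mathcal K$ is compact and convex. Let $\mathcal U$ be its open $\eta$-neighborhood in $V$, with $\eta$ small. By continuity of $D\N$ and integration along segments, there is $L_0$ such that
\[
\nm n_{V_{-1/2}}\le L_0\nm w_*,\qquad \ip n{Jw}\ge-\tfrac12\nm w_*^2
\]
whenever $w=z_1-z_2$ and $n=\N(z_1)-\N(z_2)$ with $z_1,z_2\in\mathcal U$.

\begin{lemm}\label{lem:ext}
$\N|_{\mathcal U}$ has a globally Lipschitz extension $\widetilde\N:V\to V_{-1/2}$ such that
\[
\ip{\widetilde\N(z_1)-\widetilde\N(z_2)}{J(z_1-z_2)}\ge-\tfrac34\nm{z_1-z_2}_*^2,\qquad z_1,z_2\in V .
\]
\end{lemm}

\begin{proof}
Let $c=1/(4L_0^2)$. On $\mathcal U$ we have
\begin{equation}\label{quad}
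c\nm n_{V_{-1/2}}^2-\ip n{Jw}\le\tfrac34\nm w_*^2 .
\end{equation}
Completing the square shows that \eqref{quad} is equivalent to
\[
\nm{n-\tfrac1{2c}\Lambda Jw}_{V_{-1/2}}^2\le\tfrac3{4c}\nm w_*^2+\tfrac1{4c^2}\nm{\Lambda^{1/2}w}^2 .
\]
The right side is the square of an equivalent Hilbert norm on $V$. For this norm the map $z\mapsto\N(z)-\frac1{2c}\Lambda Jz$ is $1$-Lipschitz from $\mathcal U$ to $V_{-1/2}$. Kirszbraun's theorem says that a $1$-Lipschitz map from a subset of a Hilbert space into a Hilbert space has a $1$-Lipschitz extension to the whole space. Adding back $\frac1{2c}\Lambda Jz$, we obtain a Lipschitz map $\widetilde\N$ which satisfies \eqref{quad} everywhere.
\end{proof}

\subsection{The invariant graph}
Consider the extended equation
\begin{equation}\label{prep}
\dot z+Az+\widetilde\N(z)=0 .
\end{equation}
The bound $\nm{e^{-tA}}_{V_{-1/2}\to V}\lesssim t^{-(\gamma+1)/(2\gamma)}$ is integrable at $0$. Hence \eqref{prep} is globally well-posed in $V$ \cite[Ch.~3]{henry}. Duhamel's formula and Young's inequality give uniqueness in $L^2_{loc}(V)$, so solutions in that class are continuous into $V$ after the initial time. A difference $w$ of two solutions satisfies $\nm{w(t)}_V\lesssim\nm{w(t')}_V$ for $t-1\le t'\le t$, and therefore
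\begin{equation}\label{smooth}
\nm{w(t)}_V\lesssim\nm w_{L^2(t-1,t;V)} .
\end{equation}

\begin{prop}\label{prop:graph}
There is a Lipschitz map $\Phi:PH\to QV$ whose graph is positively invariant under \eqref{prep} and contains all its complete bounded solutions. For every solution $z$ on $[0,\infty)$ there is a solution $\bar z$ on the graph with
\[
\nm{z(t)-\bar z(t)}_V\le C(1+\nm{z(0)}_V)e^{-\mu t},\qquad t\ge2 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:ext}, the map $\mathcal T(z)=z+|A-\mu|^{-1}J\widetilde\N(z)$ is Lipschitz and strongly monotone on $(V,\nm\cdot_*)$, with monotonicity constant $1/4$. Hence $\Gamma=I-\lambda^{-1}\mathcal T$ is a strict contraction for a large fixed $\lambda$. Equation \eqref{prep} is the same as
\[
\dot z+\mu z+\lambda(A-\mu)(z-\Gamma(z))=0 .
\]
We now use the Lyapunov--Perron method in weighted $L^2$ spaces, as in \cite{mik}. For $g\in L^2(\R;V)$ let $\mathcal Gg$ be the solution in $L^2(\R;V)$ of $\dot y+\lambda(A-\mu)(y-g)=0$. On $H_\ell$, $\mathcal G$ is convolution with the probability density $|d|e^{-dt}\mathbf 1_{\{dt>0\}}$, where $d=\lambda(\nu_\ell-\mu)\neq0$. So $\mathcal G$ has norm at most one.

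Let $p\in PH$. A function $z$ with $y=e^{\mu t}z\in L^2(-\infty,0;V)$ solves \eqref{prep} with $Pz(0)=p$ if and only if
\[
y=e^{-\lambda(A-\mu)t}p+\mathcal G\big(\mathbf 1_{\{t<0\}}e^{\mu t}\Gamma(e^{-\mu t}y)\big),\qquad t\le0 .
\]
The right side is a strict contraction in $y$. There is thus a unique such solution $z_p$, and it is Lipschitz in $p$. By \eqref{smooth}, $\Phi(p)=Qz_p(0)$ is Lipschitz into $V$. Its graph consists of the endpoints of all backward solutions with $e^{\mu t}z\in L^2(-\infty,0;V)$. This gives the first assertion.

For the second, put $z^\natural=\rho z$, where $\rho$ is smooth, $\rho=0$ for $t\le0$ and $\rho=1$ for $t\ge1$. The residual $r=\dot z^\natural+Az^\natural+\widetilde\N(z^\natural)$ vanishes for $t\ge1$. It is bounded in $V_{-1/2}$ by $C(1+\nm{z(0)}_V)$. The equation
\[
e^{\mu t}v=\mathcal G\Big(e^{\mu t}\big[\Gamma(z^\natural+v)-\Gamma(z^\natural)-\lambda^{-1}(A-\mu)^{-1}r\big]\Big)
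\]
is again a contraction. Its solution satisfies $\nm{e^{\mu t}v}_{L^2(\R;V)}\lesssim1+\nm{z(0)}_V$. Then $\bar z=z^\natural+v$ solves \eqref{prep} on $\R$ and lies on the graph. Now apply \eqref{smooth}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:im}}
Let
\[
\mathcal O=\{\theta\in V:\Psi(S(t)\theta)\in\mathcal U\text{ for all }t\ge0\}.
\]
This set is bounded and positively invariant, and it contains $\A$. It is also open. Indeed, for large times a whole ball is attracted into the open set $\Psi^{-1}(\mathcal U)\supset\A$, and for bounded times we have continuous dependence. On $\mathcal O$ the map $\Psi$ conjugates \eqref{sqg} to \eqref{prep}. Define
\[
\M=\mathcal O\cap\Psi^{-1}(\operatorname{graph}\Phi),\qquad \pi=P\Psi,\qquad \mathcal V(p)=-Ap-P\widetilde\N(p+\Phi(p)).
\]
Statements (i)--(iii) follow from Proposition \ref{prop:graph}, because $\Psi^{\pm1}$ are Lipschitz on bounded sets.

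For (iv), choose $\epsilon>0$ so that $\mathcal O$ contains the $2\epsilon$-neighborhood of $\A$. Choose $T_0$ so that $S(t)\mathcal B$ is within $\epsilon$ of $\A$ for $t\ge T_0$. Apply Proposition \ref{prop:graph} to $z(t)=\Psi(S(T_0+t)\theta_0)$. At a time $T_1\ge2$ independent of $\theta_0$, the point $\bar\theta=\Psi^{-1}(\bar z(T_1))$ is within $2\epsilon$ of $\A$. So $\bar\theta\in\M$, and from then on $\Psi^{-1}(\bar z)$ solves \eqref{sqg}. Take $T=T_0+T_1$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(i)}\label{sect:timedep}
The map $\Psi$ does not depend on $f$. The functions $z_i=\Psi(\theta_i)$ stay in $\mathcal K$ and solve \eqref{zeq} with force $f(t)$. For $w=z_1-z_2$, Proposition \ref{prop:cone} gives
\[
\frac d{dt}\big(e^{2\mu t}\ip{Jw}w\big)\le-\tfrac32e^{2\mu t}\nm w_*^2\le0 .
\]
The quantity in parentheses tends to zero as $t\to-\infty$. Hence $\nm{Qw}\le\nm{Pw}$ at all times, and
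\[
\nm{\theta_1-\theta_2}\lesssim\nm w\lesssim\nm{P\Psi(\theta_1)-P\Psi(\theta_2)}\lesssim\nm{P_{2K}(\theta_1-\theta_2)} .\qed
\]

\section{A priori estimates: $K$-independent bounds}\label{sect:apriori}

In this section no constant depends on $K$.

\subsection{A Gevrey algebra of operators}
Put $\hbar=1/(2K)$, $b_i=\sqrt\hbar\,a_i$ and $\nn=\hbar\mathsf N$. Thus $\nn=\ell/K$ on $H_\ell$. The unitary Weyl operators $W(\zeta)=\exp(\zeta\cdot b^*-\bar\zeta\cdot b)$, $\zeta\in\C^2$, satisfy
\begin{equation}\label{weyl}
W(\zeta)W(\zeta')=e^{i\hbar\im(\zeta\cdot\overline{\zeta'})}W(\zeta+\zeta'),\qquad [b_i,W(\zeta)]=\hbar\zeta_iW(\zeta).
\end{equation}
For an operator $T$ of finite rank we have the inversion formula (cf.\ \cite[Ch.~1]{folland})
\[
T=\int\widehat T(\zeta)W(\zeta)\,d\zeta,\qquad \widehat T(\zeta)=(\hbar/\pi)^2\operatorname{Tr}\big(TW(-\zeta)\big),
\]
provided $\widehat T$ is integrable. The function $\widehat T$ is even if $T$ commutes with $(-1)^{\mathsf N}$. For an operator $T$ on $L^2(\Sp;\C)=\mathcal F_{\rm ev}$ define
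\[
\nm T_\W=\inf\Big\{\int|\mathsf k(\zeta)|e^{|\zeta|^{\alpha_0}}d\zeta:\ \mathsf k\text{ even},\ T=\Big(\int\mathsf k(\zeta)W(\zeta)\,d\zeta\Big)\Big|_{\mathcal F_{\rm ev}}\Big\}.
\]
This norm dominates $\nm T$ and is submultiplicative. It is invariant under conjugation by rotations and by $e^{it\mathsf N}$, since these act on $\zeta$ by linear isometries.

Call a function $q$ \emph{tame} if it is supported in $[1/4,2]$ and $|q^{(k)}|\le C^{k+1}k!^s$ for all $k$, uniformly in $K$.

\begin{lemm}\label{lem:symb}
If $q$ is tame, then $\nm{q(\nn)}_\W\lesssim1$. If $g\in H_n$ and $n\le K/10$, then
\[
\nm{\chi_1X_g\chi_1}_\W\lesssim Kn^3e^{sn^{\alpha_1}}\nm g .
\]
\end{lemm}

\begin{proof}
Let $\delta=\hbar^{-1}[b_i,\cdot\,]$, with $i=1$ or $2$. It is a derivation, with $\delta b_j=0$ and $\delta b_j^*=\delta_{ij}$.

\emph{Step 1: a criterion.} Suppose that $T$ is a finite matrix in the monomial basis and commutes with $(-1)^{\mathsf N}$. Suppose also that, for both choices of $i$ and all $k\ge0$, the operator $\delta^kT$ has range in $\{\nn\le2\}$ and
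\[
\nm{\delta^kT}\le C_TC^kk!^s .
\]
Then $\delta^kT$ has rank $O(\hbar^{-2})$. By \eqref{weyl}, its transform is $\zeta_i^k\widehat T$, so $|\zeta_i|^k|\widehat T(\zeta)|\lesssim C_TC^kk!^s$. Optimizing in $i$ and $k$ gives $|\widehat T(\zeta)|\lesssim C_Te^{-c|\zeta|^{\alpha_1}}$. Since $\alpha_0<\alpha_1$, we conclude that $\nm{T|_{\mathcal F_{\rm ev}}}_\W\lesssim C_T$.

\emph{Step 2: multipliers.} Let $q$ be tame and let $\mathsf w$ be a monomial of degree at most two in the $b_j,b_j^*$. Put $d_\hbar q(t)=\hbar^{-1}(q(t+\hbar)-q(t))$. Since $b_iq(\nn)=q(\nn+\hbar)b_i$,
\[
\delta^k\big(q(\nn)\mathsf w\big)=\sum_{j\le2}\binom kj(d_\hbar^{k-j}q)(\nn)\,b_i^{k-j}\,\delta^j\mathsf w .
\]
Each term has range in $\{\nn\le2\}$. So each of its at most $k+2$ factors $b_j,b_j^*$ contributes at most $(2+(k+3)\hbar)^{1/2}$ to its norm. If $k\hbar\le1$, we use $|d_\hbar^jq|\le\sup|q^{(j)}|$. If $k\hbar>1$, we use $|d_\hbar^jq|\lesssim(2/\hbar)^j$ and $\hbar^{-1}(k\hbar)^{1/2}\le k$. In both cases
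\begin{equation}\label{mult}
\nm{\delta^k(q(\nn)\mathsf w)}\le C^{k+1}k!^s .
\end{equation}
With Step 1, this proves the first assertion.

\emph{Step 3: powers of $x_+$.} Let $q(t)=\chi_2(t)(t^2-\hbar^2)^{-1/2}$ and
\[
\tilde x=b_2^2\,q(\nn)-q(\nn)(b_1^*)^2=q(\nn+2\hbar)b_2^2-q(\nn)(b_1^*)^2 .
\]
By \eqref{ladder}, $\tilde x$ is a truncation of $x_+$ to $\nn\sim1$, defined on all of $\mathcal F$. At level $\mathsf N=N$, each row and each column of its matrix has absolute sum at most $(N+2)/(N-1)$. The Schur test gives $\nm{\tilde x}\le1+C/K$. Also $\tilde x$ satisfies \eqref{mult}.

Let $n\le K$ and $k\ge1$. Expand $\delta^k(\tilde x^n)$ by the Leibniz rule, according to the number $j$ of differentiated factors. The other factors contribute at most $(1+C/K)^n\lesssim1$. If $k_1+\dots+k_j=k$ with all $k_i\ge1$, then $k_1!\cdots k_j!\le k!/j!$. There are at most $2^k$ such decompositions. Therefore
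\begin{equation}\label{pow}
\nm{\delta^k(\tilde x^n)}\lesssim\sum_j\binom nj\sum_{k_1+\dots+k_j=k}C^kk!\,(k_1!\cdots k_j!)^{s-1}
\le(2C)^kk!^s\sum_j\frac{n^j}{j!^s}\le(2C)^kk!^se^{sn^{\alpha_1}} .
\end{equation}

\emph{Step 4: transport operators.} Let $p_n=x_+^n\in H_n\otimes\C$, with $n\le K/10$. By the chain rule, $X_{p_n}=nx_+^{n-1}X_{x_+}$. Each factor $x_+$ changes the degree by one, so we stay in the region where $\chi_2=1$. Hence, on $\mathcal F_{\rm ev}$,
\[
\chi_1X_{p_n}\chi_1=in\hbar^{-1}\,\chi_1(\nn)\,\tilde x^{n-1}\,\chi_1(\nn)b_1^*b_2 .
\]
Now \eqref{mult}, \eqref{pow} and Step 1 give $\nm{\chi_1X_{p_n}\chi_1}_\W\lesssim Kne^{sn^{\alpha_1}}$. Finally, let $U_\varrho$ be the action of $\varrho\in SU(2)$. Schur orthogonality gives, for $g\in H_n$,
\[
g=(2n+1)\nm{p_n}^{-2}\int_{SU(2)}\ip g{U_\varrho p_n}\,U_\varrho p_n\,d\varrho .
\]
Since $\nm{p_n}^2\gtrsim1/n$ and $\nm\cdot_\W$ is rotation invariant, the second assertion follows.
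\end{proof}

\subsection{The exponential conjugation}
Suppose that $\theta^\flat$ lies in a fixed ball $\BB_\alpha(\tau',R')$. Write
\[
L(\theta^\flat)=X+Y,\qquad X=X_{\Lambda^{-\beta}\theta^\flat},\qquad Y=-X_{\theta^\flat}\Lambda^{-\beta}.
\]
We sum Lemma \ref{lem:symb} over $n$, using $\alpha_1<\alpha$. We also use $\Lambda=K(\nn(\nn+2\hbar))^{1/2}$ and $\beta\ge1$. This gives
\begin{equation}\label{AXY}
\nm{\chi_1A\chi_1}_\W\lesssim K^\gamma,\qquad \nm{\chi_1X\chi_1}_\W\lesssim K,\qquad \nm{\chi_1Y\chi_1}_\W+\nm Y\lesssim1 .
\end{equation}
The integral $\frac i{2\pi}\int_0^{2\pi}(t-\pi)e^{ijt}dt$ equals $1/j$ for integers $j\ne0$, and it vanishes for $j=0$. Hence
\[
G(\theta)=\frac i{2\pi h}\int_0^{2\pi}(t-\pi)\,e^{it\mathsf N/2}\chi_0X\chi_0e^{-it\mathsf N/2}\,dt .
\]
Since $\chi_0=\chi_0\chi_1$, we obtain
\begin{equation}\label{Gbd}
\nm{G(\theta)}_\W\lesssim K/h\lesssim M .
\end{equation}

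The next lemma says that a commutator with $G$ costs $K^{1-\gamma}$ rather than $M$, and that the whole series behaves like its first term.

\begin{lemm}\label{lem:lie}
Let $G=G(\theta)$ and $\ad_G=[G,\cdot\,]$. For $j=0,1,2$,
\[
\sum_{k\ge j}\frac{\nm{\ad_G^kT}}{k!}\lesssim K^{j(1-\gamma)}\nm T_\W .
\]
\end{lemm}

\begin{proof}
By \eqref{weyl}, $[W(\zeta),W(\zeta')]$ is $W(\zeta+\zeta')$ times a scalar of modulus at most $2\hbar|\zeta||\zeta'|$. So the commutator of $W(\zeta_0)$ with $W(\zeta_1),\dots,W(\zeta_k)$ in turn has norm at most
\[
(2\hbar)^k|\zeta_1|\cdots|\zeta_k|\Big(\sum_{i=0}^k|\zeta_i|\Big)^k\le(C\hbar)^kk!^{1/\alpha_0}\prod_{i=0}^ke^{|\zeta_i|^{\alpha_0}} .
\]
Here we used $r^k\le C^kk!^{1/\alpha_0}\exp(r^{\alpha_0}/2)$ and the subadditivity of $r^{\alpha_0}$. Integrating and using \eqref{Gbd},
\[
\nm{\ad_G^kT}/k!\le t_k\nm T_\W,\qquad t_k:=(CK^{1-\gamma})^kk!^{1/\alpha_0-1}.
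\]
Choose an integer $k_*\sim M$ with $k_*\ge4\nm G+2$. For $k\le k_*$,
\[
t_k/t_{k-1}\lesssim K^{1-\gamma}M^{1/\alpha_0-1}=K^{(2-\gamma)/\alpha_0-1},
\]
which is small because $\alpha_0>2-\gamma$. For $k>k_*$, the trivial bound $\nm{\ad_GT'}\le2\nm G\nm{T'}$ shows that each term of the series is at most half the preceding one. The sum is therefore at most $2t_j\nm T_\W$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cone}}
\emph{Step 1: localization.} Let $z\in\mathcal K$ and $\theta=\Psi^{-1}(z)$. Outside the window, the components of $z$ and $\theta$ obey the bounds defining $\BB_\alpha(\tau,R)$. By \eqref{Gbd}, their components in the window are at most
\[
K^C\exp\big(CM-\tau(0.8K)^\alpha\big).
\]
Since $M=o(K^\alpha)$ and $0.8^\alpha>1.2^\alpha/2$, we have $\theta\in\BB_\alpha(\tau/2,R)$. By \eqref{gev}, $F=F(\theta)$ lies in a fixed Gevrey ball as well.

Call an operator \emph{negligible} if its norm from $V$ to $V_{-1/2}$ is $O(e^{-cK^\alpha})$. Factors of size $K^Ce^{CM}$ do not affect this property. Put $E=e^{G(\theta)}$. Differentiating \eqref{zeq},
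\begin{gather*}
A+D\N(z)=\big[D\Psi\,(A+L(\theta))+D^2\Psi(F,\cdot)\big](D\Psi)^{-1},\\
D\Psi\,w=Ew+DE[w]\theta,\qquad (D\Psi)^{-1}w=E^{-1}w+D(E^{-1})[w]z,\\
D^2\Psi(F,w)=DE[F]w+DE[w]F+D^2E[F,w]\theta .
\end{gather*}
The derivatives of $E^{\pm1}$ act within the window and depend only on the low modes of the directions. Their norms are at most $K^Ce^{CM}$. The components of $\theta$, $z$ and $F$ in the window are $O(e^{-cK^\alpha})$. So every term in which a derivative of $E^{\pm1}$ is applied to $\theta$, $z$ or $F$ is negligible. By \eqref{bil}, $L(\theta-\theta^\flat)$ is negligible too. Thus
\begin{equation}\label{conj}
A+D\N(z)=E(A+X+Y)E^{-1}+DE[F]E^{-1}+\text{negligible}.
\end{equation}

\emph{Step 2: expansion.} Each $T\in\{A,X,Y\}$ changes degrees by at most $K/10$. So $\ad_G^kT=\ad_G^k(\chi_1T\chi_1)$ for $k\ge1$. Apply Lemma \ref{lem:lie} and \eqref{AXY}, with $j=2$ for $A$ and $j=1$ for $X$ and $Y$:
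\[
E(A+X+Y)E^{-1}=A+Z+O(M),\qquad Z:=X+[G,A].
\]
Here $O(M)$ refers to the $L^2$ operator norm. Moreover,
\[
DE[F]E^{-1}=\sum_{k\ge0}\frac{\ad_G^kG(F)}{(k+1)!}=O(M),
\]
by Lemma \ref{lem:lie} and by \eqref{Gbd} applied to $F$.

\emph{Step 3: the term $Z$.} This term is large, but it is skew-adjoint. Hence $\ip{Zw}{Jw}=2\ip{QZPw}{w}$. Let $\ell\le K<\ell'$ and $j=\ell'-\ell$. The block $\Pi_{\ell'}Z\Pi_\ell$ vanishes unless $j\le K/10$. In that case $\chi_0=1$ at both degrees, and \eqref{G} gives
\[
\Pi_{\ell'}Z\Pi_\ell=\Big(1-\frac{\nu_{\ell'}-\nu_\ell}{hj}\Big)\Pi_{\ell'}X\Pi_\ell .
\]
The scalar factor is $O(j/K)$. By \eqref{band}, $\nm{\Pi_{\ell'}X\Pi_\ell}\lesssim Ke^{-cj^\alpha}$. There are $j$ such blocks for each $j$, so $\nm{QZP}\lesssim\sum_jj^2e^{-cj^\alpha}\lesssim1$.

Combining these estimates with \eqref{star}, we obtain
\[
|\ip{D\N(z)w}{Jw}|\lesssim M\nm w^2+e^{-cK^\alpha}\nm w_V^2\lesssim\big(K^{3-2\gamma}+Ke^{-cK^\alpha}\big)\nm w_*^2 .
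\]
The coefficient tends to zero because $\gamma>3/2$. \qed

\section{Sharpness of the exponent $3/2$}\label{sect:sharp}

Let $1<\gamma\le3/2$. We will construct a bounded analytic coefficient $\vartheta(t)$ and a bounded solution on $\R$ of
\begin{equation}\label{lin}
\dot w+Aw+L(\vartheta(t))w=0
\end{equation}
which passes to higher and higher degrees. Then $\vartheta\pm w$ both solve \eqref{sqg} with
\begin{equation}\label{force}
f=\dot\vartheta+A\vartheta+B(\vartheta,\vartheta)+B(w,w).
\end{equation}
The operator $X_{x_i}\Lambda^{-\beta}$ is skew-adjoint, so $\Pi_1B(\theta,\theta)=0$. By polarization, $\Pi_1L(\vartheta)=0$. We may therefore study \eqref{lin} in $H^\circ=(I-\Pi_1)H$.

\subsection{Zonal flows}
The \emph{sector} $\mathcal S_m$ is the closed complex span of the $Y_\ell^m$ with $\ell\ge\max(|m|,2)$. If $\Theta=\Theta(x_3)\in H_n$, then $L(\Theta)$ preserves each sector, and on $\mathcal S_m$ it is the bounded operator
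\[
L(\Theta)=im\,\Theta'(x_3)D,\qquad D=\lambda_n^{-\beta}-\Lambda^{-\beta}.
\]
Thus for zonal $\vartheta$, equation \eqref{lin} on a sector is a bounded perturbation of a self-adjoint parabolic equation. By the classical Dirichlet quotient argument for backward uniqueness, its propagator and the adjoint of its propagator are injective.

\begin{lemm}\label{lem:damp}
There are $\sigma>0$ and $m_0$ such that, for $\Theta=\frac\sigma2(x_3^2-\frac13)$ and $|m|\ge m_0$, every eigenvalue $\omega$ of $A+L(\Theta)$ on $\mathcal S_m$ has $\re\omega>\nu_{|m|+2}$.
\end{lemm}

\begin{proof}
By complex conjugation we may take $m\ge3$. Then $D$ is positive and invertible on $\mathcal S_m$. Conjugation by $D^{1/2}$ turns the operator into $A+iT$, where $T=m\sigma D^{1/2}x_3D^{1/2}$. In the basis $Y_{m+j}^m$, $j\ge0$, $T$ is a real symmetric Jacobi matrix with zero diagonal. Its off-diagonal entries are
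\[
t_j=m\sigma\Big(\frac{D_jD_{j+1}(j+1)(2m+j+1)}{(2m+2j+1)(2m+2j+3)}\Big)^{1/2},
\]
where $D_j$ are the eigenvalues of $D$. With $g=\sigma\lambda_2^{-\beta}\sqrt{m/2}$, we have $t_j\le g\sqrt{j+1}$, and $t_j/g\to\sqrt{j+1}$ as $m\to\infty$.

Suppose the lemma is false. Along a sequence $m,\sigma\to\infty$ there are unit eigenvectors $v$ with $\re\omega=\ip{Av}v\le\nu_{m+2}$. Since $\nu_{m+j}-\nu_m\gtrsim jm^{\gamma-1}$, we get $\sum j|v_j|^2\lesssim1$. Consequently $|\im\omega|=|\ip{Tv}v|\lesssim g$. Pass to a subsequence along which $v$ converges in $\ell^2$ and $\im\omega/g\to\eta$. Because $\gamma\le3/2$, we have $m^{\gamma-1}/g\to0$. Dividing the eigenvalue equation by $g$, we find in the limit
\[
\sqrt j\,v_{j-1}+\sqrt{j+1}\,v_{j+1}=\eta v_j,\qquad \nm v=1 .
\]
This is the Hermite recurrence. It would give an eigenvector of multiplication by the coordinate in Gaussian $L^2(\R)$, which is impossible.
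\end{proof}

To start the cascade we need a growing mode. The reduction below is in the spirit of Meshalkin and Sinai \cite{ms}.

\begin{lemm}\label{lem:unst}
Let $n\ge4$ be even, let $m=n-1$, and let $\mathsf P_n$ be the Legendre polynomial. For large $\sigma_*$, the operator $A+L(\sigma_*\mathsf P_n(x_3))$ has a negative eigenvalue on $\mathcal S_m$.
\end{lemm}

\begin{proof}
Split $\mathcal S_m$ into functions even and odd in $x_3$. Multiplication by $T=m\mathsf P_n'(x_3)$ exchanges the two parts. On the odd part $D\ge0$, with kernel spanned by $Y_n^m$. On the even part $D$ is invertible, and it is negative only on $Y_m^m$. For $\xi\ge1$ consider, on the even part,
\[
\mathsf M(\xi)=(A+\xi)D^{-1}+\sigma_*^2\,TD(A+\xi)^{-1}T .
\]
It is self-adjoint and bounded below, and it has compact resolvent. If $\mathsf M(\xi)y=0$ with $y\ne0$, then $D^{-1}y-i\sigma_*(A+\xi)^{-1}Ty$ is an eigenvector with eigenvalue $-\xi$.

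The operator $\mathsf R=TD(A+1)^{-1}T$ is nonnegative, and we claim that it is injective. If $\mathsf Ry=0$, then $\mathsf P_n'(x_3)y$ is a multiple of $Y_n^m$, that is, of $x_3x_+^m$. But $\mathsf P_n'$ has a nonzero root in $(-1,1)$, so $y\in L^2$ forces $y=0$.

It follows that $\mathsf M(1)>0$ for large $\sigma_*$. Otherwise, unit vectors with $\ip{\mathsf M(1)y}y\le0$ would be bounded in $V$ as $\sigma_*\to\infty$, and a subsequence would converge to a nonzero element of $\ker\mathsf R$. Fix such a $\sigma_*$. For large $\xi$ we have $\ip{\mathsf M(\xi)Y_m^m}{Y_m^m}<0$. By continuity, the lowest eigenvalue of $\mathsf M(\xi)$ vanishes at some $\xi>1$.
\end{proof}

\subsection{Passing to a higher degree}
Fix $\Theta$ as in Lemma \ref{lem:damp}. A \emph{control} is a smooth function $\vartheta$ on a compact time interval, with values in some $P_nH$, which vanishes near the endpoints and satisfies
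\[
|\vartheta|_1+|\dot\vartheta|_1\le R_0\qquad(\text{with }\alpha=1).
\]
We fix $R_0$ large enough to allow $\Theta$ to be switched on or off in unit time through its multiples. Let $U_\vartheta$ be the propagator of \eqref{lin} over the interval.

For nonzero $v,v'\in H^\circ$, write $v\rightsquigarrow v'$ if the line $[v']$ is a limit of lines $[U_\vartheta v]$. This relation is transitive, because controls can be concatenated. The set of successors of $v$ is closed. The zero control gives $w\rightsquigarrow\Pi_\ell w$, where $\Pi_\ell w$ is the lowest nonzero component of $w$. We call this the \emph{leading component}.

For $\ell\ge2$, let $\Omega_\ell\subset H_\ell$ be the open set of harmonics whose binary form has a simple root. It contains $\re(cY_\ell^m)$ for $c\ne0$ and $m\ge1$, whose form is $(\mathsf z_1\mathsf z_2)^{\ell-m}(c'\mathsf z_1^{2m}+c''\mathsf z_2^{2m})$ with $c'c''\ne0$.

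The set of lines in $\Omega_\ell$ is connected. Indeed, by the Maxwell--Sylvester theorem (cf.\ \cite{dennis}), the roots of a real harmonic form $\ell$ antipodal pairs, and every such configuration determines a unique line in $H_\ell$. The lines in $\Omega_\ell$ are the image of the tuples in $(\R\mathbb P^2)^\ell$ whose first entry differs from the others. These tuples form the complement of finitely many submanifolds of codimension two.

\begin{lemm}\label{lem:sub}
Let $v\in\Omega_\ell$, and let $\mathcal E\subset H^\circ$ have finite dimension $d$, with orthogonal projection $P_{\mathcal E}$. Suppose that no nonzero $\phi\in\mathcal E$ has all its components $\Pi_j\phi$ equal, as binary forms, to multiples (possibly zero) of powers of $v$. Then there are controls $\vartheta_1,\dots,\vartheta_d$ on $[0,1]$ such that the map
\[
\R^d\ni c\mapsto P_{\mathcal E}U_{\sum c_i\vartheta_i}v\in\mathcal E
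\]
has invertible derivative at $c=0$.
\end{lemm}

\begin{proof}
If not, some nonzero $\phi\in\mathcal E$ is orthogonal to every first variation:
\[
\int_0^1e^{-\nu_\ell t}\ip{L(\vartheta(t))v}{e^{-(1-t)A}\phi}\,dt=0\qquad\text{for all controls }\vartheta .
\]
Take $\vartheta=\rho(t)g$ with $g\in H_n$ and $n\neq\ell$. Then $L(g)v=(\lambda_n^{-\beta}-\lambda_\ell^{-\beta})X_gv$. Since $\rho$ is arbitrary and the exponentials $e^{\nu_jt}$ are linearly independent, $\ip g{X_v\Pi_j\phi}=0$ for every $j$. Choosing $n=\ell+j-1$, we get
\[
\Pi_{\ell+j-1}X_v\Pi_j\phi=0,\qquad j\ge2 .
\]
By the Clebsch--Gordan theorem, an equivariant bilinear map $H_\ell\times H_j\to H_{\ell+j-1}$ is a multiple of the Jacobian of binary forms. Here the multiple is nonzero, since $X_{x_+^\ell}(x_3x_+^{j-1})=-i\ell x_+^{\ell+j-1}$. So the Jacobian of $v$ and $\Pi_j\phi$ vanishes. By Euler's identity, $(\Pi_j\phi)^\ell$ is a constant multiple of $v^j$. As $v$ has a simple root, either $\Pi_j\phi=0$, or $\ell$ divides $j$ and $\Pi_j\phi$ is a multiple of $v^{j/\ell}$. This contradicts the hypothesis.
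\end{proof}

\begin{prop}\label{prop:up}
There is $\ell_0$ such that, for $\ell\ge\ell_0$, every $v\in\Omega_\ell$ satisfies $v\rightsquigarrow v'$ for some $v'\in\Omega_{\ell'}$ with $\ell'>\ell$.
\end{prop}

\begin{proof}
\emph{Step 1: motion within a degree.} For any $v\in\Omega_\ell$, Lemma \ref{lem:sub} applies to the orthogonal complement of $v$ in $P_\ell H^\circ$. So $[P_\ell U_\vartheta v]$ covers a neighborhood of $[v]$ in the projective space of $P_\ell H^\circ$. In particular, every line in $H_\ell$ near $[v]$ is spanned by the leading component of some $U_\vartheta v$. The successors of $v$ in $\Omega_\ell$ thus form an open and closed set of lines. By connectedness, we may assume that $v=\re Y_\ell^\ell$.

\emph{Step 2: reaching the slow space.} Let $\mathsf L=A+L(\Theta)$ on $H^\circ$. Since $\gamma>1$, it is sectorial and has compact resolvent. Put $r=(\nu_{\ell+1}+\nu_{\ell+2})/2$. Let $\Pi^s$ be the spectral projection of $\mathsf L$ for $\re\omega\le r$, which is real and has finite rank. By Lemma \ref{lem:damp}, $\Pi^s$ vanishes on $\mathcal S_{\pm k\ell}$ for all $k\ge1$.

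Let $U_{\rm on}$ and $U_{\rm off}$ be the propagators for switching $\Theta$ on and off. Let $\mathcal E$ be the range of $(\Pi^sU_{\rm on})^*$. Since $U_{\rm on}^*$ is injective, $\dim\mathcal E=\operatorname{rank}\Pi^s$. No element of $\mathcal E$ has a component in any $\mathcal S_{k\ell}$, $k\ge1$. On the other hand, the form $v^k$ contains the monomial $\mathsf z_1^{2k\ell}$, which lies in $\mathcal S_{k\ell}$. Hence Lemma \ref{lem:sub} applies. The vectors $\Pi^sU_{\rm on}U_\vartheta v$, with $\vartheta$ small, therefore cover a neighborhood of $\Pi^sU_{\rm on}e^{-A}v=0$ in $\Pi^sH^\circ$.

Choose $r<r'<r''$, all smaller than the real parts of the remaining eigenvalues of $\mathsf L$. Let $0\ne y\in\Pi^sH^\circ$. As $T\to\infty$, $e^{-r'T}e^{T\mathsf L}y\to0$. So for large $T$ we can choose a small $\vartheta$ with
\[
\Pi^sU_{\rm on}U_\vartheta v=e^{-r'T}e^{T\mathsf L}y .
\]
Now hold the coefficient at $\Theta$ for time $T$. The solution becomes $e^{-r'T}y+O(e^{-r''T})$. Switching off and letting $T\to\infty$ gives $v\rightsquigarrow U_{\rm off}y$.

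\emph{Step 3: a dimension count.} On $\mathcal S_2$ we have $\nm{L(\Theta)}\le2\sigma$. The distance from $r$ to the spectrum of $A$ tends to infinity with $\ell$, because $\gamma>1$. So for large $\ell$, the rank of $\Pi^s$ on $\mathcal S_2$ is the number of degrees $2,\dots,\ell+1$, which is $\ell$. The rank of $P_\ell$ on $\mathcal S_2$ is $\ell-1$, and $U_{\rm off}$ is injective. Hence there is $y_2\in\Pi^s\mathcal S_2$ with $U_{\rm off}y_2\ne0$ and $P_\ell U_{\rm off}y_2=0$. Take $y=\re y_2$ in Step 2. The leading component of $U_{\rm off}y$ is $\re(cY_{\ell'}^2)\in\Omega_{\ell'}$, with $\ell'>\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(ii)}
Apply Lemma \ref{lem:unst} with $m\ge\ell_0$, and let $v_*$ be the eigenvector, with eigenvalue $-\xi<0$. For $t\le0$ put $\vartheta=\sigma_*\mathsf P_n(x_3)$ and $w=e^{\xi t}\re v_*$. Switch $\vartheta$ off smoothly during $[0,1]$. At time $t_1=1$, $w$ is the real part of a nonzero element of $\mathcal S_m$. Its leading component therefore lies in some $\Omega_{\ell_1}$ with $\ell_1\ge\ell_0$.

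Suppose that at time $t_k$ the leading component of $w$ is $v_k\in\Omega_{\ell_k}$. By Proposition \ref{prop:up}, $v_k\rightsquigarrow v'\in\Omega_{\ell_{k+1}}$ for some $\ell_{k+1}>\ell_k$. Apply Lemma \ref{lem:sub} to $v'$, with $\mathcal E=P_{\ell_{k+1}-1}H^\circ$. By the implicit function theorem, $[v']$ has a neighborhood $\mathcal Z$ with the following property. From any line in $\mathcal Z$, a control in a fixed compact family produces a vector whose components of degree less than $\ell_{k+1}$ vanish exactly, and whose leading component lies in $\Omega_{\ell_{k+1}}$. Fix a control $\vartheta^k$ with $[U_{\vartheta^k}v_k]\in\mathcal Z$.

Keep $\vartheta=0$ from $t_k$ until a time $t_k'\ge t_k+1$. Then apply $\vartheta^k$, followed by the correcting control, and call the final time $t_{k+1}$. We take $t_k'$ so large that:
\begin{enumerate}[(a)]
\item $[U_{\vartheta^k}w(t_k')]\in\mathcal Z$;
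\item $\nm w\le1$ on $[t_k',t_{k+1}]$;
\item $\nm{w(t_k')}\le\exp(-\nu_{\ell_k}t_k'/2)$.
\end{enumerate}
This is possible because, while $\vartheta=0$, the line $[w]$ tends to $[v_k]$ and $w$ decays at least at the rate $\nu_{\ell_k}$.

The induction gives a solution $w$ on $\R$ which is bounded in $H$ and never vanishes. It satisfies $P_{\ell_k-1}w(t_k)=0$, and $\ell_k\to\infty$. The coefficient $\vartheta$ and its time derivative are bounded in the analytic norm $|\cdot|_1$. By the last paragraph of Appendix \ref{app}, $w$ takes values in a ball $\BB_1(\tau,R)$. By \eqref{gev}, the force \eqref{force} also takes values in such a ball. The solutions $\theta_1=\vartheta+w$ and $\theta_2=\vartheta-w$ have the required properties, the last one by (c). \qed

\appendix
\section{Proof of Proposition \ref{prop:att}}\label{app}

By \eqref{bil} and the smoothing of $e^{-tA}$, equation \eqref{sqg} is locally well-posed in $V$ \cite[Ch.~3]{henry}. The bootstrap below shows that solutions are smooth in space for $t>0$.

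The energy identity gives a dissipative bound in $L^2$. The semigroup $e^{-t\Lambda^\gamma}$ is Markovian by subordination. The Stroock--Varopoulos and Poincar\'e inequalities therefore give
\[
\int\theta^3\Lambda^\gamma\theta\ge\tfrac34\nm{\Lambda^{\gamma/2}(\theta|\theta|)}^2\ge c\nm\theta_{L^4}^4-C\nm\theta^4 .
\]
Testing \eqref{sqg} with $\theta^3$ then yields a dissipative bound in $L^4$.

The map $\theta\mapsto u$ is bounded on $L^4$. So $B(\theta,\theta)=\operatorname{div}(u\theta)$ is bounded in $V_{-1}$. Duhamel's formula bounds $\theta$ in $V_r$ for every $r<\gamma-1$, hence for some $r>1/2$. If $1/2<r<1$, a bound in $V_r$ gives a bound for $B(\theta,\theta)$ in $V_{2r-2}$, and a further application of Duhamel's formula gains $\gamma-3/2$ derivatives. If $r>1$, it gives a bound in $V_{r-1}$, and the gain is again at least $\gamma-3/2$. Thus solutions are global, and there is an absorbing ball in every $V_r$. In particular, all complete bounded solutions lie in one ball of $V_2$. For steady $f$, the compact absorbing set yields the global attractor.

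The Gevrey bound follows the method of Foias and Temam \cite{ft}. We have $|\theta|_0\lesssim\nm\theta_{V_2}$. Since $\alpha\le1<\gamma$, for $0<t\le1$ we also have
\[
\sup_\ell e^{t(\ell^\alpha-\nu_\ell)}\lesssim1,\qquad \sup_\ell\ell e^{t(\ell^\alpha-\nu_\ell)}\lesssim t^{-1/\gamma}.
\]
With \eqref{gev}, these show that Duhamel's map starting at any time $t_0$ is a contraction on a ball for the norm $\sup_{0\le t\le\tau}|\theta(t_0+t)|_t$. Here $\tau<\tau_f$ is small, and it depends only on the equation, the Gevrey bound for $f$ and $\nm{\theta(t_0)}_{V_2}$. By uniqueness, $|\theta(t_0+\tau)|_\tau\le R$ for every complete bounded solution and every $t_0$. Enlarging $R$ so that $R\ge R_f$ finishes the proof.

The same argument applies to the linear equation \eqref{lin} for every $\gamma>1$, with $\alpha=1$, when $|\vartheta|_1$ is bounded. In that case $L(\vartheta)$ is uniformly bounded from $V_r$ to $V_{r-1}$ for each $r\geq0$. So a solution on $\R$ which is bounded in $H$ is bounded in $V_2$, and the preceding paragraph places it in a ball $\BB_1(\tau,R)$. \qed

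\end{document}
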